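# Sextics with an $\mathbf E_8$ point: the fundamental group via a Hurwitz orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Degtyarev's theorem on the fundamental groups of simple plane sextics with a point of type $\mathbf E_8$: the group is abelian for all such curves but two. The proof studies the orbit of a triple of meridians under the braid group. It needs no list of maximal sextics, no degenerations or perturbations, and no computer.

## 1. Introduction

### 1.1. Principal results

We consider complex plane sextics $B\subset\mathbb P^2$ such that

$(*)$ all singular points of $B$ are simple, and one of them, $P$, is of type $\mathbf E_8$.

Write $\pi=\pi_1(\mathbb P^2\smallsetminus B)$, and let
$$G=\langle a,b\mid (ab^{-1})^5b^6=1,\ [a,b^3]=1\rangle,$$
$$G_6=G/(ababa=babab),\qquad G_\infty=G/(abab=baba).$$
Our purpose is a new proof of the main theorem of A. Degtyarev's paper [4].

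**Theorem 1.1.** *The group $\pi$ of a sextic satisfying $(*)$ is abelian, unless the set of singularities is one of the following:*

1. *$\mathbf E_8\oplus\mathbf A_4\oplus\mathbf A_3\oplus2\mathbf A_2$, and then $\pi\cong G_6$;*
2. *$\mathbf E_8\oplus\mathbf D_6\oplus\mathbf A_3\oplus\mathbf A_2$, and then $\pi\cong G_\infty$.*

*Each of these sets is realized by exactly one sextic up to projective transformation. For $i=6,\infty$, the abelianization of $G_i$ is cyclic of order $i$, the commutant is $SL(2,\mathbb F_5)$ (the unique perfect group of order $120$), and $G_i$ is their semidirect product.*

The proof is completed in 4.3. The group $\pi$ is generated by a triple of meridians. The Hurwitz orbit of this triple, modulo the center of the braid group, is the set of edges of a plane graph. If $\pi$ is nonabelian, the number of edges divides $9$ or $15$, and a few identities in $G$ forbid small regions near the base edge. Only two graphs remain, and each of them determines the curve.

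### 1.2. Earlier work

The proof in [4] enumerates the $57$ maximal sextics satisfying $(*)$ and finds their groups, mostly with GAP. It then shows that every other sextic degenerates to a maximal one and examines the perturbations of the two exceptional curves. See also the monograph [6]. The enumeration and the description of perturbations are separate theorems of [4], which we neither use nor reprove.

Several of our ingredients are due to Degtyarev. The trigonal model and the relations at infinity defining $G$ come from [3], [4]; we derive them again. From [4] we also take the removal of a leaf from the skeleton, the relations called $r(0,n)$, $r(1,n)$, $r(2,n)$ below, and the argument for $r(1,2)$. Attaching a subgroup of the modular group to a quotient of the free group is the idea behind the universal trigonal curves of [5]. The factorization of the $j$-invariant through a modular curve is classical, see F. Bogomolov and Yu. Tschinkel [2].

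The new step is to apply this construction to the unknown group $\pi$ itself. A nonabelian group then forces the curve to be rigid, so that all sextics are treated at once. The few group relations that still matter can be handled by hand.

### 1.3. Contents of the paper

All group calculations are collected in §2. In §3 we relate $\pi$ to the braid monodromy and the $j$-invariant. In §4 we single out the two graphs and prove Theorem 1.1.

## 2. The groups

This section is purely algebraic. Elements of $G$ and their images in a quotient are denoted by the same letters.

### 2.1. The Hurwitz action

The braid group $\mathbb B_3$ acts from the right on triples of elements of any group:
$$(g_1,g_2,g_3)\sigma_1=(g_1g_2g_1^{-1},g_1,g_3),\qquad (g_1,g_2,g_3)\sigma_2=(g_1,g_2g_3g_2^{-1},g_2).$$
The product $\rho=g_1g_2g_3$ is preserved. The braid $\Delta=\sigma_1\sigma_2\sigma_1$ takes the triple to $(\rho g_3\rho^{-1},g_1g_2g_1^{-1},g_1)$, and the generator $\Delta^2$ of the center conjugates it by $\rho$.

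Let $\{g,h\}_n$ stand for the relation $ghg\cdots=hgh\cdots$, with $n\ge1$ letters on each side. A triple is fixed by $\sigma_2^n$ if and only if $\{g_2,g_3\}_n$ holds.

In $G$, put
$$\xi=ab^{-1},\quad v=b^{-1}ab,\quad w=bab^{-1},\quad \tau=(a,b,w),\quad\rho=abw.$$
The elements $b^3$ and $\xi^5=b^{-6}$ are central, and
$$a=\xi b,\qquad w=b\xi,\qquad \rho=\xi^2b^3,\qquad \rho^5=b^3,\qquad \xi=\rho^{-2}.\tag{2.1}$$
In particular, *a quotient of $G$ is abelian as soon as $b$ commutes with $\xi^s$ or $\rho^s$ for some $s$ prime to $5$.*

**Lemma 2.1.** *In the generators $(\alpha_1,\alpha_2,\alpha_3)=\tau$, with $\rho=\alpha_1\alpha_2\alpha_3$, the group $G$ is defined by the relations*
$$\alpha_2=\rho^2\alpha_1,\qquad\alpha_3=\rho^2\alpha_1\rho^{-2}.\tag{2.2}$$
*Besides, $\tau\Delta^5=\tau$.*

*Proof.* Relations (2.2) follow from (2.1). Conversely, they give $\alpha_1=\rho^{-2}\alpha_2$ and $\alpha_3=\alpha_2\rho^{-2}=\alpha_2\alpha_1\alpha_2^{-1}$. Then $\rho=\alpha_1\alpha_2\alpha_3$ becomes $\rho^5=\alpha_2^3$. Hence $\alpha_2^3$ is central and $(\alpha_1\alpha_2^{-1})^5\alpha_2^6=1$.

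The first and last entries of $\tau\Delta^5$ are $\rho^3w\rho^{-3}=a$ and $\rho^2a\rho^{-2}=w$. The product determines the middle one. ∎

### 2.2. The relations to be considered

Write $\tau\sigma_1^{-k}=(c_{k-1},c_k,w)$, $k\in\mathbb Z$. Thus
$$c_{-3}=awa^{-1},\quad c_{-2}=aba^{-1},\quad c_{-1}=a,\quad c_0=b,\quad c_1=v,\quad c_2=v^{-1}bv,\quad c_3=v^{-1}wv.$$
Denote by $r(k,n)$ the relation $\{c_k,w\}_n$. It holds in a quotient of $G$ if and only if $\tau$ is fixed by the braid
$$\beta(k,n)=\sigma_1^{-k}\sigma_2^n\sigma_1^k.$$

The conjugation $g\mapsto b^{-1}gb$ acts by $a\mapsto v\mapsto w\mapsto a$. Hence $r(0,n)$ is equivalent to $\{a,b\}_n$, so that
$$G_6=G/r(0,5),\qquad G_\infty=G/r(0,4).$$
Likewise, $r(1,n)$ may be imposed on any two of $a,v,w$. Expanding $(ab^{-1})^5b^6=1$ gives
$$b^{-1}=avwav.\tag{2.3}$$

**Lemma 2.2.** *In any quotient of $G$, the relations $r(0,4)$ and $r(1,3)$ are equivalent.*

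*Proof.* Since $wv=b^{-3}(baba)b$ and $aw=b^{-3}(abab)b$, relation $r(0,4)$ says that $wv=aw$. If it holds, conjugation by $b$ gives $wv=aw=va$, and then $vav=awv=ava$.

Conversely, by (2.3), the identity $b^{-1}a=vb^{-1}$ reads $avw\cdot ava=vav\cdot wav$. If $ava=vav$, it becomes $av\cdot wv\cdot av=av\cdot aw\cdot av$. ∎

Recall that the triangle group $\langle f,g\mid f^2=g^n=(fg)^3=1\rangle$ is the alternating group $\mathfrak A_4$ for $n=3$ and $\mathfrak A_5$ for $n=5$.

**Lemma 2.3.** *Let $K$ be a quotient of $G$ satisfying $r(0,n)$, and let $Z$ be its center. Then $K/Z$ is a quotient of $\mathfrak A_4$ if $n=3$, and of $\mathfrak A_5$ if $n=4$ or $5$.*

*Proof.* If $n=4$, then $(ab)^2$ is central, so $\xi^5=b^3=(\xi b^{-1})^2=1$ in $K/Z$.

If $n=2k+1$, let $t=(ab)^ka=b(ab)^k$. The elements $t$ and $ab$ generate $K$, so $t^2=(ab)^n$ is central. As $k$ is prime to $n$, the group $K/Z$ is generated by $f=t$ and $g=(ab)^{-k}$. They satisfy the triangle relations, since $fg=b$. ∎

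**Lemma 2.4.** *A quotient $K$ of $G$ is abelian if it satisfies any of the following:*

1. *$r(0,n)$ with $n\le3$;*
2. *$r(1,n)$ with $n\le2$, or $r(3,1)$, or $r(-3,1)$;*
3. *$r(2,1)$ or $r(-2,1)$;*
4. *both $r(2,2)$ and $r(-2,2)$.*

*Proof.* (1) This is clear for $n\le2$. For $n=3$, the group $K/Z$ has no element of order $5$ by Lemma 2.3, so $\xi$ is central.

(2) Each of these relations makes two of $a,v,w$ commute. Then all three commute, and $b$ commutes with $a$ by (2.3).

For the other two statements, note that
$$(c_{-2},w)=(\xi b\xi^{-1},\,b\xi),\qquad b^2(c_2,w)b^{-2}=(\xi^{-1}b\xi,\,\xi b).$$

(3) The relation says that $b$ or $b^{-1}$ conjugates $\xi$ to $\xi^2$. As $b^3$ is central, $\xi^8=\xi$, that is, $\xi^7=1$.

(4) Put $b_i=\xi^ib\xi^{-i}$, $i\in\mathbb Z/5$, and write $g^h=h^{-1}gh$. Relation $r(-2,2)$ says that $b_1^{b_0}=b_2$. Relation $r(2,2)$ says that $b_3^{b_0}=b_4$, and shifting the indices in it gives $b_1^{b_3}=b_2$ and $b_2^{b_4}=b_3$. Conjugating $b_2=b_1^{b_3}$ by $b_0$, we get $b_2^{b_0}=b_2^{b_4}=b_3$. Thus $b_0$ acts by
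$$b_1\mapsto b_2\mapsto b_3\mapsto b_4.$$
Since $b_0^3$ is central, $b_1=b_4$. Hence $b$ commutes with $\xi^3$. ∎

### 2.3. The groups $G_6$ and $G_\infty$

We use Schur's theorem [7] that the only perfect central extensions of $\mathfrak A_5$ are $\mathfrak A_5$ and $SL(2,\mathbb F_5)$. It implies that the latter is the only perfect group of order $120$, since a simple quotient of such a group must be $\mathfrak A_5$.

**Proposition 2.5.** *The groups $G_6$ and $G_\infty$ have the structure stated in Theorem 1.1. Furthermore, $r(1,4)$, $r(2,3)$, and $r(-2,3)$ hold in $G_6$.*

*Proof.* Let $K$ be either group and $K'$ its commutant. The abelianization is generated by $a$, with $b=a^{-5}$. It is $\mathbb Z$ for $G_\infty$ and $\mathbb Z/6$ for $G_6$. By Lemma 2.3, $K/Z$ is perfect, so $K=ZK'$. Hence $K'$ is a perfect central extension of $K/Z$, and $|K'|\le120$.

Let $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Define $\psi\colon K\to GL(2,\mathbb F_5)$ by
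$$G_\infty:\ \ \xi\mapsto U,\ \ b\mapsto\begin{pmatrix}0&1\\4&4\end{pmatrix};\qquad\quad G_6:\ \ \xi\mapsto-U,\ \ b\mapsto\begin{pmatrix}0&1\\1&2\end{pmatrix}.$$
In the first case, the matrices satisfy $\xi^5=b^3=1$ and $(ab)^2=-1$. In the second, they satisfy $\xi^5=-1$, $b^3=2$, and $ababa=babab=\left(\begin{smallmatrix}1&4\\0&4\end{smallmatrix}\right)$. So $\psi$ is well defined.

The images of $\xi^6$ and $b\xi^6b^{-1}$ are transvections with distinct axes, and they generate the perfect group $SL(2,\mathbb F_5)$ of order $120$. Therefore $\psi$ maps $K'$ isomorphically onto $SL(2,\mathbb F_5)$. Consequently, a relation holds in $K$ if it holds both in $K/K'$ and for the matrices.

The extension $G_\infty\to\mathbb Z$ splits because $\mathbb Z$ is free. In $G_6$, the element $t=ababa$ generates the abelianization, and $\psi(t)^2=1$. Hence $t^6=1$, and this extension splits as well.

The three extra relations hold in the abelianization of $G_6$, where $a=b$. The matrices involved are
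$$w=\begin{pmatrix}0&4\\4&2\end{pmatrix},\quad c_1=\begin{pmatrix}4&4\\2&3\end{pmatrix},\quad c_2=\begin{pmatrix}1&1\\2&1\end{pmatrix},\quad c_{-2}=\begin{pmatrix}1&2\\1&1\end{pmatrix}.$$
They satisfy
$$(c_1w)^2=(wc_1)^2=-1,\qquad c_2wc_2=wc_2w=\begin{pmatrix}1&0\\4&4\end{pmatrix},\qquad c_{-2}wc_{-2}=wc_{-2}w=\begin{pmatrix}1&4\\0&4\end{pmatrix}.\qquad∎$$

## 3. The trigonal model

Here we project a sextic satisfying $(*)$ from the point $P$.

### 3.1. The presentation

Place $P$ at $(X:Y:Z)=(0:1:0)$, with tangent line $L=\{Z=0\}$. In the chart $Y=1$, a germ with cubic term $Z^3$ is of type $\mathbf E_8$ exactly when the monomials $X^4$ and $X^3Z$ are absent and $X^5$ is present. Thus, in the chart $Z=1$, the sextics with such a point are those given by
$$y^3+f_2(x)y^2+f_5(x)y+f_6(x)=0,\qquad\deg f_i\le i,\quad\deg f_5=5.\tag{3.1}$$
Apart from $P$, the line $L$ meets $B$ at one point, transversally.

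The roots in $y$ define the braid monodromy. Its image $M\subset\mathbb B_3$ is the *monodromy group*. By the Zariski–van Kampen theorem [9], $\pi$ is generated by a geometric basis $(\alpha_1,\alpha_2,\alpha_3)$ in a nonsingular fiber $x=\mathrm{const}$. The defining relations say that $M$ fixes this triple and that a meridian of $L$ is trivial.

**Lemma 3.1.** *For a suitable basis, $\Delta^5\in M$ and $\pi=G/(\tau m=\tau,\ m\in M)$.*

*Proof.* For large $|x|$, two roots of (3.1) have size of order $|x|^{5/2}$ and the third is $O(|x|)$. Fix a large $\kappa$, and then let $R\gg\kappa$. The loop $\lambda=(Re^{i\theta},\kappa Re^{i\theta})$ is a meridian of $L$, up to orientation, and it winds once around the third root.

Rescale $x$ by $R$, and $y$ by a suitable constant times $R^{5/2}$. Then all singular fibers lie in $|x|<1$. Over the unit disk, $B$ is close to the curve $y^3=x^5y$, and $\lambda$ is close to $y=0$. In particular, the loop $\gamma=(e^{i\theta},-2i)$ is contractible in $\mathbb C^2\smallsetminus B$. After a small fiberwise isotopy over $|x|=1$, we may assume that the curve there is $y^3=x^5y$ and take $\lambda=(e^{i\theta},-i\varepsilon e^{i\theta})$.

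In the fiber $x=1$, take the base point $-2i$. Let $\alpha_1,\alpha_2,\alpha_3$ be the counterclockwise straight lassoes about $1,0,-1$, so that $\rho$ is the circle $|y|=2$. We use the following paths in this fiber:

- $\delta$ is the segment from $-2i$ to $-\varepsilon i$;
- $o$ is the counterclockwise circle $|y|=\varepsilon$;
- $h$ and $h_\varepsilon$ are the right halves of the circles $|y|=2$ and $|y|=\varepsilon$, oriented upwards.

A minus sign denotes the image of a path under $y\mapsto-y$. Then
$$\alpha_2=\delta o\delta^{-1},\qquad\alpha_1=h(-\delta)h_\varepsilon^{-1}\delta^{-1}=h(-\alpha_3)h^{-1}.$$

The flow $(x,y)\mapsto(e^{i\theta}x,e^{5i\theta/2}y)$, $0\le\theta\le2\pi$, preserves the curve and turns the fiber through five half-turns. Hence $\Delta^5\in M$. The trajectories of the two ends of $\delta$ are homotopic to $\gamma\rho^2h$ and $\lambda oh_\varepsilon$. Dragging $\alpha_3$ and $\delta$ along the flow and omitting $\gamma$, we obtain, in $\mathbb C^2\smallsetminus B$,
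$$\alpha_3=\rho^2\alpha_1\rho^{-2},\qquad \delta\lambda oh_\varepsilon=\rho^2h(-\delta).$$
The second identity is $(\delta\lambda\delta^{-1})\alpha_2=\rho^2\alpha_1$. Thus, killing $\lambda$ results precisely in (2.2), and Lemma 2.1 applies. ∎

### 3.2. The $j$-invariant

The substitution $y\mapsto y-f_2/3$ takes (3.1) to
$$y^3+3p(x)y+2q(x)=0,\qquad\deg p=5,\quad\deg q\le7.\tag{3.2}$$
The singular fibers are the roots of $D=p^3+q^2$, which has degree $15$. Put
$$j=p^3/D=1-q^2/D,\qquad e(x)=\min(3\operatorname{ord}_xp,\ 2\operatorname{ord}_xq),\quad x\in\mathbb C.$$
Then $j(\infty)=1$ and
$$\deg j=15-\sum_xe(x).\tag{3.3}$$
Since the singularities are simple, $e<12$ everywhere.

Away from the poles of $j$, one has $\operatorname{ord}D=e$. At a pole of order $n$, one has $\operatorname{ord}D=n+e$ and $3\operatorname{ord}p=2\operatorname{ord}q$, so $e=0$ or $6$. These are the familiar fibers $\mathrm I_n$ and $\mathrm I_n^*$:

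- if $e=0$, the fiber contains a point $\mathbf A_{n-1}$ (a smooth point if $n=1$), and the local monodromy is conjugate to $\sigma_2^n$;
- if $e=6$, the fiber contains a point $\mathbf D_{n+4}$, and the local monodromy is conjugate to $\sigma_2^n\Delta^2$.

Call $B$ *regular* if either $e\equiv0$, so that $\deg j=15$, or $e=6$ at one pole and $e=0$ elsewhere, so that $\deg j=9$. For a regular curve, all zeros of $j$ have order divisible by $3$. All zeros of $1-j$ have even order, except for $x=\infty$, whose order is odd.

**Lemma 3.2.** *If $\pi$ is nonabelian, then either $B$ is regular or $\deg j\in\{3,5\}$.*

*Proof.* Let $x_0$ be a root of $D$ that is not a pole of $j$, and let $e=e(x_0)>0$. The substitution $x=x_0+s^6$, $y=s^ey'$ turns (3.2) into a cubic in $y'$ with distinct roots at $s=0$. Hence the sixth power of the monodromy about $x_0$ is $\Delta^{2e}$, and $\rho^e$ is central in $\pi$. As $\pi$ is nonabelian, $5\mid e$. Since $e<12$ is a multiple of $2$ or $3$, we get $e=10$.

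So every nonzero term of the sum in (3.3) is $6$ or $10$. The sum is therefore $0$, $6$, $10$, or $12$. ∎

### 3.3. Skeletons

We recall the standard relation between $j$ and the monodromy, see [2] and [5, §3]. Let
$$\Gamma=\mathbb B_3/\langle\Delta^2\rangle\cong PSL(2,\mathbb Z).$$
There is an epimorphism $m_0\colon\pi_1(\mathbb P^1\smallsetminus\{0,1,\infty\})\to\Gamma$ taking loops about $0$, $1$, $\infty$ to $\sigma_2\sigma_1$, $\Delta$, $\sigma_1$. Its kernel is normally generated by the cube of the first loop and the square of the second. If $j$ is not constant, the braid monodromy modulo $\Delta^2$ is conjugate to $m_0\circ j_*$. Since $m_0$ is onto, we can make the two equal by dragging the reference fiber, with its basis, along a suitable path. This does not affect Lemma 3.1.

A finite transitive $\Gamma$-set $\Omega$ defines, via $m_0$, a covering of $\mathbb P^1$ ramified over $0,1,\infty$ only. The preimage of $[0,1]$ is a connected bipartite graph, called the *skeleton* of $\Omega$:

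- its edges are the elements of $\Omega$;
- its $\bullet$-vertices, over $0$, are the orbits of $\sigma_2\sigma_1$;
- its $\circ$-vertices, over $1$, are the orbits of $\Delta$;
- its regions are the orbits of $\sigma_1$.

An orbit of $\sigma_1$ of length $n$ is an $n$-gon containing one pole, of order $n$. An element $\eta$ of this orbit represents the side running along $\eta$ and $\eta\Delta$. The region across this side is that of $\eta\Delta$.

Now assume that $j$ is not constant, and let $\Omega$ be any transitive $\Gamma$-set with a point $\omega$ fixed by $M$. Away from its critical values, $j$ is a finite covering. Hence the image of $M$ has finite index in $\Gamma$, and $\Omega$ is finite. By the lifting criterion, $j$ factors through the covering defined by $\Omega$. Thus
$$|\Omega|\ \text{ divides }\ \deg j.\tag{3.4}$$
If $|\Omega|=\deg j$, then $j$ is this covering, and we speak of the *skeleton of $B$*.

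Since $\Delta^5\in M$, we have $\omega\Delta=\omega$. So the edge $\omega$ ends in a *leaf*, that is, a monovalent $\circ$-vertex. Let $R_k$ be the region of $\omega\sigma_1^{-k}\Delta$, and let $n_k$ be its number of sides. Then $R_0$ is the region surrounding the leaf. Its sides are numbered consecutively, the trip to the leaf and back being side $0$, and $R_k$ lies across side $k$. As $\Delta\sigma_1\Delta^{-1}=\sigma_2$, we have
$$\omega\beta(k,n)=\omega\iff n_k\mid n.\tag{3.5}$$

**Lemma 3.3.** *Assume that $|\Omega|=\deg j$, and let $e_k$ be the value of $e$ at the pole in $R_k$. Let $\ell_k$ be the lasso that starts at $\omega$, follows $\partial R_0$ to side $k$, crosses it, and circles this pole. Then the monodromy along $\ell_k$, suitably oriented, is $\beta(k,n_k)\Delta^{e_k/3}$. In particular, if $e_k=0$, then $r(k,n_k)$ holds in $\pi$.*

*Proof.* By construction, the monodromy equals $\beta(k,n_k)$ modulo $\Delta^2$. Its exponent sum is $n_k+e_k$ by 3.2, and this determines the power of $\Delta^2$. ∎

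## 4. The two exceptional curves

We first describe the graphs that can occur, and then return to the group $\pi$.

### 4.1. Small graphs

Suppose that $B$ is regular and $|\Omega|=\deg j$. Ignore the bivalent $\circ$-vertices. By 3.2, the skeleton $\mathrm{Sk}$ of $B$ is then a connected graph in the sphere with one leaf and three or five trivalent vertices.

Erase the leaf with its edge and smooth out the adjacent vertex. The result is a trivalent graph $\mathrm{Sk}'$ with two or four vertices and a marked edge $E$. If $E$ is a bridge, then $R_0=R_1$. Otherwise, $E$ separates two regions of $\mathrm{Sk}'$, with $n_0-2$ and $n_1-1$ sides.

There are eight possibilities for $\mathrm{Sk}'$; the six with four vertices correspond to Beauville's families [1]. A *lollipop* is a loop on a stem, the stem being attached at an inner point of an edge.

| $\mathrm{Sk}'$ | Sizes of the regions |
|---|---|
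| theta graph | $2,2,2$ |
| dumbbell (two loops joined by an edge) | $4,1,1$ |
| tetrahedron | $3,3,3,3$ |
| square with two opposite edges doubled | $4,4,2,2$ |
| theta graph with a lollipop | $6,3,2,1$ |
| dumbbell with a lollipop on the bridge | $9,1,1,1$ |
| dumbbell with a lollipop on a loop, outside it | $8,2,1,1$ |
| dumbbell with a lollipop on a loop, inside it | $5,5,1,1$ |

The list is clearly complete for two vertices. A graph with four vertices and a loop arises from one with two vertices by adding a lollipop. A graph with four vertices and no loops is the tetrahedron if it has no double edge, and the doubled square otherwise.

Let $\mathrm{Sk}_9$ and $\mathrm{Sk}_{15}$ be the skeletons obtained by attaching a leaf to the theta graph and to the tetrahedron. By symmetry, each is unique up to orientation preserving homeomorphism. The regions of $\mathrm{Sk}_9$ are $R_0,R_1,R_2$, of sizes $4,3,2$. Those of $\mathrm{Sk}_{15}$ are $R_0,R_1,R_2,R_{-2}$, of sizes $5,4,3,3$.

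**Lemma 4.1.** *Let $\mathrm{Sk}$ be as above.*

1. *If $(n_0,n_1)=(4,3)$, or if the regions have sizes $4,3,2$, then $\mathrm{Sk}=\mathrm{Sk}_9$.*
2. *If $(n_0,n_1)=(5,4)$, or if the regions have sizes $5,4,3,3$, then $\mathrm{Sk}=\mathrm{Sk}_{15}$.*
3. *Let $n_0\ge6$ and $n_1\ge4$. If $\deg j=9$, then $R_2$ and $R_{-2}$ are distinct monogons. If $\deg j=15$, then either one of $n_{\pm2},n_{\pm3}$ equals $1$, or $n_2=n_{-2}=2$.*

*Proof.* (1), (2) Only the theta graph has two adjacent bigons, and only the tetrahedron has two triangles. This proves the statements about $(n_0,n_1)$.

Attaching the leaf enlarges only the regions adjacent to $E$. So a monogon survives in the graphs $(4,1,1)$ and $(5,5,1,1)$, and a bigon survives in $(4,4,2,2)$. Three other graphs have a region with at least six sides. This proves the statements about the sizes.

(3) If $E$ is a bridge, one of its ends carries a loop, and $R_2$ or $R_{-2}$ is a monogon. In the dumbbell, both ends do.

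Otherwise, the regions on the two sides of $E$ have sizes at least $4$ and at least $3$. By the table, these sizes are $(4,4)$, $(6,3)$, or $(5,5)$, and $\deg j=15$. In the first case, there is a bigon at each end of $E$, so $n_2=n_{-2}=2$. In the other two, $R_0$ contains a lollipop attached at an end of $E$. Going along $\partial R_0$ from side $0$ towards this end, we pass half of $E$, the stem, and the loop. Hence $R_3$ or $R_{-3}$ is a monogon. ∎

### 4.2. Curves with nonabelian group

**Proposition 4.2.** *If $B$ satisfies $(*)$ and $\pi$ is nonabelian, then $B$ has one of the two sets of singularities in Theorem 1.1.*

*Proof.* Let $\Omega$ be the $\mathbb B_3$-orbit of $\tau\in\pi^3$, modulo conjugation by the powers of $\rho$. It is a transitive $\Gamma$-set, and the class $\omega$ of $\tau$ is fixed by $M$. By Lemma 3.2, $j$ is not constant, so 3.3 applies.

We claim that $r(k,n_k)$ holds in $\pi$ for $k=0,1$. By (3.5), the braid $\sigma_2^{n_k}$ conjugates the triple $(c_{k-1},c_k,w)$ by some $\rho^s$. It also fixes the first entry, which is $a$ or $b$. By (2.1), this entry and $\rho$ generate $\pi$. Hence $\rho^s$ is central and the triple is fixed, as claimed.

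Lemma 2.4 now gives $n_0\ge4$ and $n_1\ge3$. By Lemma 2.2 and (3.5), $n_0=4$ if and only if $n_1=3$. If $n_0=5$, then $n_1\mid4$ by Proposition 2.5. Thus there are three cases:
$$(n_0,n_1)=(4,3),\qquad(n_0,n_1)=(5,4),\qquad\text{or}\qquad n_0\ge6,\ n_1\ge4.$$
In each of them $|\Omega|\ge6$. On the other hand, $|\Omega|$ divides $\deg j\in\{3,5,9,15\}$, by (3.4) and Lemma 3.2. Therefore $|\Omega|=\deg j\in\{9,15\}$ and $B$ is regular. We can now use Lemmas 3.3 and 4.1.

Suppose that $n_0\ge6$ and $n_1\ge4$. If $\deg j=9$, then $e=0$ in at least one of the two monogons $R_{\pm2}$. If $\deg j=15$, then $e=0$ everywhere. So $\pi$ satisfies one of $r(\pm2,1)$, $r(\pm3,1)$, or both of $r(\pm2,2)$. This contradicts Lemma 2.4.

If $(n_0,n_1)=(5,4)$, the skeleton is $\mathrm{Sk}_{15}$ and $e\equiv0$. By 3.2, the singularities other than $P$ are $\mathbf A_4\oplus\mathbf A_3\oplus2\mathbf A_2$.

If $(n_0,n_1)=(4,3)$, the skeleton is $\mathrm{Sk}_9$. The braids $\beta(0,4)$ and $\beta(1,3)$ fix $\tau$. The braid $\Delta^2$ does not, since $\rho$ is not central. By Lemma 3.3, $e_0=e_1=0$, so $e=6$ in the bigon. The singularities other than $P$ are $\mathbf D_6\oplus\mathbf A_3\oplus\mathbf A_2$. ∎

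### 4.3. Proof of Theorem 1.1

In view of Propositions 2.5 and 4.2, it remains to show that each of the two sets of singularities is realized by a unique sextic, and to find its group. Let $B$ be any sextic with set (1) or (2).

*The skeleton.* By Teissier's formula [8], $\operatorname{ord}_xD$ is the sum of $\mu+i-1$ over the points of $B$ in the affine fiber over $x$. Here $\mu$ is the Milnor number and $i$ is the intersection index with the fiber. A point $\mathbf A_k$ contributes at least $k+1$, and a point $\mathbf D_6$ contributes $8$. Since
$$5+4+3+3=8+4+3=\deg D,$$
there are no other singular fibers, and $i=2$ at each point $\mathbf A_k$.

Hence $p\ne0$ at such a point, and $j$ has a pole of order $k+1$. At the point $\mathbf D_6$, the tangent cone is not a triple line, so $e=6$ and $j$ has a double pole. Thus $B$ is regular, with poles of orders $5,4,3,3$ or $4,3,2$.

By 3.2, the set $j^{-1}\{0,1,\infty\}$ has at most $5+8+4=17$ or $3+5+3=11$ points, respectively. By the Riemann–Hurwitz formula it has at least $\deg j+2$ points, so equality holds. Consequently, $j$ has no other critical values, and its ramification indices are $3$ over $0$ and at most $2$ over $1$. So $j$ is the covering defined by a $\Gamma$-set $\Omega$, and the reference fiber gives a point $\omega\in\Omega$ fixed by $M$. By Lemma 4.1, the skeleton of $B$ is $\mathrm{Sk}_{15}$ or $\mathrm{Sk}_9$.

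*The group.* Take the loop from $\omega$ around the leaf $x=\infty$. Its monodromy is congruent to $\Delta$ modulo $\Delta^2$ and has exponent sum $\pm15$, so it is $\Delta^{\pm5}$. Add the lassoes $\ell_0,\ell_1,\ell_2,\ell_{-2}$ in case (1), and $\ell_0,\ell_1$ in case (2). These loops can be drawn disjoint, and they circle all punctures of $\mathbb P^1\smallsetminus(j^{-1}(\infty)\cup\{\infty\})$ but at most one. Hence their monodromies generate $M$.

By Lemmas 2.1, 3.1, and 3.3, we obtain
$$\pi=G/\bigl(r(0,5),\,r(1,4),\,r(2,3),\,r(-2,3)\bigr)\qquad\text{or}\qquad\pi=G/\bigl(r(0,4),\,r(1,3)\bigr).$$
The first group is $G_6$ by Proposition 2.5. The second is $G_\infty$ by Lemma 2.2.

*Existence.* By the Riemann existence theorem, each of $\mathrm{Sk}_{15}$ and $\mathrm{Sk}_9$ defines a rational function $j$. With the leaf at $x=\infty$, it is unique up to an affine change of $x$. Write $j=p_0^3/D_0$ and $1-j=q_0^2/D_0$ in lowest terms. The degrees of $(p_0,q_0)$ are $(5,7)$ or $(3,4)$. Put, respectively,
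$$(p,q)=(p_0,q_0)\qquad\text{or}\qquad(p,q)=\bigl((x-x_0)^2p_0,\ (x-x_0)^3q_0\bigr),$$
where $x_0$ is the double pole.

There is exactly one constant $c$ for which the substitution $y\mapsto y+cx^2$ removes the monomial $x^7$ from (3.2). The resulting equation has the form (3.1). By 3.1 and 3.2, it defines a sextic with the required singularities.

*Uniqueness.* For any sextic with these singularities, we have determined $j$ and $e$ up to an affine change of $x$. They determine the zeros of $p$ and $q$ and the ratio $p^3/q^2$. Hence they determine $(p,q)$ up to $(\nu^2p,\nu^3q)$, $\nu\in\mathbb C^*$, which is a rescaling of $y$. Finally, (3.1) is recovered from (3.2) by the substitution $y\mapsto y+f_2/3$. The coefficient of $x^2$ in $f_2/3$ must be $c$, and the other terms amount to an affine change of coordinates. Thus the sextic is unique up to projective transformation. ∎
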